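\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sub}{\subseteq}
\newcommand{\set}[2]{\{#1\mid #2\}}
\newcommand{\x}{\mathbf{x}}

\begin{document}

\title[A short proof of idempotence]{A short proof of the idempotence of \\ finitely generated commutative semifields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kala and Korbel\'a\v{r} showed that finite generation as a semiring forces a commutative parasemifield to be additively idempotent, and a proper ideal-simple commutative semiring to be additively idempotent or additively constant. We give a short proof of these results that uses no convex geometry and no classification theorem. It rests on two textbook facts: subgroups of $\Z^n$ are finitely generated, and a field that is finitely generated as a ring is finite. We also deduce that all finitely generated additively divisible commutative semirings, with or without unity, are additively idempotent.
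\end{abstract}

\maketitle

\section{Introduction}

A field that is finitely generated as a ring has only finitely many elements. Without subtraction this is no longer true: the tropical semiring $(\Z,\min,+)$ is infinite, it has two generators, and its multiplication is a group operation. Its addition, however, is idempotent, and this turns out to be no accident. All algebraic structures below are commutative, and $\N=\{1,2,\dots\}$.

\begin{definition}
A \emph{semiring} $S$ consists of two commutative semigroups $S(+)$ and $S(\cdot)$ on the same non-empty set, linked by the distributive law. It is \emph{proper} if $S(+)$ is not a group. A \emph{unity} is a neutral element $1_S$ of $S(\cdot)$, and a \emph{zero} is an element $o$ with $ao=o$ for all $a\in S$. Neither is required to exist, and a zero need not be additively neutral.

We call $S$ a \emph{parasemifield} if $S(\cdot)$ is a group, and a \emph{semifield} if it has a zero $o$ and $S\setminus\{o\}$ is a multiplicative group. An \emph{ideal} is a non-empty set $I\sub S$ with $I+I\sub I$ and $SI\sub I$, and $S$ is \emph{ideal-simple} if every ideal with at least two elements equals $S$. Finally, $S$ is \emph{additively idempotent} if $a+a=a$ for all $a$, and \emph{additively constant} if $a+b$ does not depend on $a$ and $b$.
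\end{definition}

Our aim is a simple proof of the following result of Kala and Korbel\'a\v{r} \cite[Theorem 1.2]{KaKo}.

\begin{theorem}\label{main}
Let $S$ be finitely generated as a semiring.

(a) If $S$ is a parasemifield, then it is additively idempotent.

(b) If $S$ is a proper semifield, then it is additively constant or additively idempotent.

(c) If $S$ is proper and ideal-simple, then it is additively constant or additively idempotent.
\end{theorem}

The problem goes back to the study of simple semirings by El Bashir, Hurt, Jan\v{c}a\v{r}\'ik, and Kepka \cite{simple}. It was reduced to part (a) in \cite{JK,note}, and the case of two generators was settled in \cite{JKK}. The proof in \cite{KaKo} attaches to $S$ a subsemiring $Q$ of bounded elements and the monoid $\C\sub\N_0^n$ of exponents of the monomials in $Q$; both objects come from \cite{JKK,notes}. It then shows that the Grothendieck ring of $Q$ vanishes. The difficulty is that $\C$ need not be finitely generated. This is overcome by a theory of prismal monoids, the classification of additively idempotent parasemifields finitely generated as semirings \cite{l-groups}, and an induction over the faces of the cone spanned by $\C$.

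The closest earlier work, and the simplest proof we know of, is due to Korbel\'a\v{r} \cite{Ko}. He removed prismality and the classification, and proved a more general theorem on quotients of monoid semirings, which covers Theorem \ref{unital} below. His argument still decomposes a cone into relatively open faces, applies Gordan's lemma, and runs a downward induction on their dimension.

We keep the semiring $Q$, the monoid $\C$ and the Grothendieck ring from these papers. What is new is that the entire geometric part is replaced by one observation. A non-zero ring with unity maps onto a field, and in a field the non-zero monomials can be inverted. So only a \emph{group} of exponents matters, and a subgroup of $\Z^n$ is always finitely generated.

Section \ref{fields} contains this observation, and Section \ref{core} derives part (a) from it. Section \ref{simple} proves parts (b) and (c) directly, without the reductions of \cite{JK,note}. Section \ref{divisible} is not needed for Theorem \ref{main}. There we prove Conjecture (A) of Kepka and Korbel\'a\v{r} \cite{KeKo} on additively divisible semirings, for which we know of an earlier proof only in the presence of a unity \cite{Ko}.

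\section{Fields generated by monomials}\label{fields}

We use two standard facts: every subgroup of $\Z^n$ is finitely generated, and every field that is finitely generated as a ring is finite \cite[Chapter 7, Exercise 6]{AM}.

\begin{lemma}\label{key}
Let $\C$ be any submonoid of $(\Z^n,+)$, let $K$ be a field, and let $\chi:\C\to K$ satisfy $\chi(0)=1$ and $\chi(\alpha+\beta)=\chi(\alpha)\chi(\beta)$. If $\chi(\C)$ generates $K$ as a ring, then $K$ is finite.
\end{lemma}
\begin{proof}
The set $\F=\set{\alpha\in\C}{\chi(\alpha)\neq0}$ is a submonoid, so $\F-\F$ is a subgroup of $\Z^n$ and hence is finitely generated. The rule
$$\alpha-\beta\ \longmapsto\ \chi(\alpha)\chi(\beta)^{-1}\qquad(\alpha,\beta\in\F)$$
is well defined, since $\alpha-\beta=\alpha'-\beta'$ implies $\chi(\alpha)\chi(\beta')=\chi(\alpha')\chi(\beta)$. It is a group homomorphism $\F-\F\to K\setminus\{0\}$ whose image contains every non-zero value of $\chi$. If $g_1,\dots,g_r$ generate this image as a group, then $1,g_1^{\pm1},\dots,g_r^{\pm1}$ generate $K$ as a ring. Thus $K$ is finite.
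\end{proof}

\begin{remark}
Extending $\chi$ from its support to a group is the familiar device behind the orbit decomposition of a toric variety \cite[Section 3.1]{Fu}. The idea of approaching Theorem \ref{main} through fields that are images of subrings of $\Z[T_1,\dots,T_n]$ appears in Kala's paper \cite{Abh}. As recalled there, Abhyankar showed that even $\Q$ is such an image. The lemma says that this cannot happen for a subring spanned by monomials.
\end{remark}

\section{Invertibility of the positive integers forces idempotence}\label{core}

Recall that a commutative semigroup $P(+)$ has a \emph{Grothendieck group} $G(P)$. It consists of the formal differences $[a]-[b]$ with $a,b\in P$, the map $a\mapsto[a]$ is additive, and
\begin{equation}\label{vanish}
[a]=0\quad\Longleftrightarrow\quad a+t=t\ \text{ for some }t\in P.
\end{equation}
If $P$ is a semiring with unity, then $G(P)$ is a (possibly zero) ring with unity $[1_P]$, and $[ab]=[a][b]$.

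For $m\in\N$ we write $ma$ for the sum of $m$ copies of $a$, and we abbreviate $m1_S$ to $m_S$. Given generators $x_1,\dots,x_n$ of $S$ and $\alpha=(a_1,\dots,a_n)\in\N_0^n$, we put $\x^\alpha=x_1^{a_1}\cdots x_n^{a_n}$, with $\x^0=1_S$. Every element of $S$ is a sum of such \emph{monomials}.

\begin{theorem}\label{unital}
Let $S$ be a finitely generated semiring with unity such that $m_S$ is invertible for every $m\in\N$. Then $S$ is additively idempotent.
\end{theorem}
\begin{proof}
Put
$$Q=\set{a\in S}{a+b=m_S\ \text{for some}\ b\in S,\ m\in\N}.$$
Clearly $1_S\in Q$. Adding and multiplying two equalities of this form shows that $Q$ is a subsemiring. Moreover, every summand of an element of $Q$ lies in $Q$. This has two consequences:
\begin{enumerate}
\item[(i)] $m_S^{-1}\in Q$ for all $m\in\N$, because $1_S$ is a sum of $m$ copies of $m_S^{-1}$;
\item[(ii)] every element of $Q$ is a sum of monomials $\x^\alpha$ with $\alpha$ in the monoid $\C=\set{\alpha\in\N_0^n}{\x^\alpha\in Q}$.
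\end{enumerate}

Suppose that the ring $G(Q)$ is non-zero. Let $K$ be its quotient by a maximal ideal, and let $\varphi:Q\to K$ be the natural homomorphism. Since $K=\varphi(Q)-\varphi(Q)$, it follows from (ii) that the elements $\chi(\alpha)=\varphi(\x^\alpha)$, $\alpha\in\C$, generate $K$ as a ring. By Lemma \ref{key}, the field $K$ is finite, say of characteristic $p$. But then (i) gives $1=\varphi(1_S)=p\,\varphi(p_S^{-1})=0$ in $K$, a contradiction.

Hence $G(Q)=0$, and \eqref{vanish} provides $t\in Q$ with $1_S+t=t$. Choose $b\in S$ and $m\in\N$ with $t+b=m_S$. Adding $b$ to the equality $1_S+t=t$ gives $1_S+m_S=m_S$, and by iteration $m_S+m_S=m_S$. Multiplying by $am_S^{-1}$, we obtain $a+a=a$ for every $a\in S$.
\end{proof}

All elements of a parasemifield are invertible, so Theorem \ref{main}(a) is proved. The last paragraph of the proof follows \cite[Theorem 4.1]{KaKo}.

\section{The ideal-simple case follows directly}\label{simple}

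The next lemma is an elementary part of the structure theory in \cite{simple}. Note that a semiring has at most one zero, and that the element of a one-element ideal is a zero.

\begin{lemma}\label{structure}
Let $S$ be an ideal-simple semiring.
\begin{enumerate}
\item[(i)] If $S$ has a zero $o$, then $o$ is additively \emph{neutral} ($a+o=a$ for all $a$) or additively \emph{absorbing} ($a+o=o$ for all $a$).
\item[(ii)] Either $S$ has a unity and every non-invertible element is a zero, or $S$ has a zero $o$ and $ab=o$ for all $a,b\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $o+o=oo+oo=o(o+o)=o$. Hence $S+o$ is an ideal containing $o$. If it is $\{o\}$, then $o$ is absorbing. If it is $S$, then each $a$ has the form $b+o$, so $a+o=a$.

(ii) Each set $Sa$ is an ideal. If none of them is $S$, then each has one element, and all products equal the zero. If $Sa=S$ for some $a$, choose $e$ with $ea=a$. Then $e(sa)=sa$ for all $s$, so $e$ is a unity. For a non-invertible $b$ we now have $b\in Sb\neq S$, so $Sb=\{b\}$ and $b$ is a zero.
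\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b) and (c)]
A semifield is ideal-simple, because an ideal with two elements contains an invertible one. So it suffices to prove (c). Let $S$ be proper, ideal-simple and finitely generated; in particular $|S|\geq2$. We go through the two alternatives of Lemma \ref{structure}(ii).

Suppose first that $S$ has a unity and that every non-invertible element is a zero. If all $m_S$ are invertible, then Theorem \ref{unital} applies. Otherwise some $m_S$ is a zero $o$. Here $m\geq2$, and $ma=o$ for all $a\in S$. If $o$ were neutral, then $(m-1)a$ would be an additive inverse of $a$ and $S$ would not be proper. So $o$ is absorbing. For any $a,b\in S$, the binomial expansion of $(a+b)^m$ contains the summand $ma^{m-1}b=o$, whence $(a+b)^m=o$. As $o$ is not invertible, neither is $a+b$. Therefore $a+b=o$, and $S$ is additively constant.

Suppose now that all products equal $o$, so that every additive subsemigroup containing $o$ is an ideal. Assume that $2a\neq a$ for some $a$; then $a\neq o$. By Lemma \ref{structure}(i), the sets $I_k=\{o\}\cup\set{ja}{j\geq k}$ are ideals, and so $I_1=S$. If $2a\neq o$, then also $I_2=S$. In this case $a=ja$ for some $j\geq2$, so $\N a$ is a finite group, with neutral element $e$, say. The ideal $\{o,e\}$ does not contain $a$, which forces $e=o$. Then $S=\N a$ is not proper, a contradiction. Hence $2a=o$ and $S=\{o,a\}$. Since $S(+)$ is not a group, $o$ is absorbing, and $S$ is additively constant.
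\end{proof}

\section{Additive divisibility forces idempotence even without a unity}\label{divisible}

A semiring $S$ is \emph{additively divisible} if for all $a\in S$ and $m\in\N$ there is $b\in S$ with $a=mb$. When $S$ has a unity, this just means that every $m_S$ is invertible. We finish by removing the unity from Theorem \ref{unital}, which confirms Conjecture (A) of \cite{KeKo}. The last step of the proof is the argument for \cite[Corollary 3.4]{KeKo}.

\begin{theorem}
A finitely generated additively divisible semiring is additively idempotent.
\end{theorem}
\begin{proof}
Let $x_1,\dots,x_n$ generate $S$. In this proof, monomials have non-zero exponent $\alpha$.

Fix a generator $x$ and form the semiring of fractions $S_x$. Its elements are the fractions $a/x^k$ with $a\in S$ and $k\in\N$, where $a/x^k=b/x^l$ if and only if $ax^{l+j}=bx^{k+j}$ for some $j\in\N$. It has the unity $x/x$, and it is generated by $x/x^2$ and the elements $x_ix/x$. If $x=mb$, then $b/x$ is an inverse of $m(x/x)$. Theorem \ref{unital} therefore gives $2x/x=x/x$, that is, $2x^k=x^k$ for some $k\in\N$. The same equality then holds for every monomial divisible by $x^k$. Since $x$ was an arbitrary generator, all but finitely many monomials are additively idempotent.

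Next, fix $a\in S$ and put
$$P=\set{b\in S}{b+c=ma\ \text{for some}\ c\in S,\ m\in\N}.$$
This is an additive subsemigroup that contains $a$ and all summands of its elements. Hence it is additively generated by the monomials lying in it. Additively idempotent elements vanish in $G(P)$, so the abelian group $G(P)$ is finitely generated. Whenever $a=mb$, we have $b\in P$. Thus $[a]$ is divisible in $G(P)$ by every $m\in\N$, and so $[a]=0$. By \eqref{vanish}, $a+t=t$ for some $t\in P$. Choosing $c$ and $m$ with $t+c=ma$, we get $(m+1)a=ma$. This equality persists for all larger $m$.

Consequently, there is a single $m\in\N$ with $(m+1)x_i=mx_i$ for all $i$. Then $(m+1)b=mb$ holds for all monomials $b$, hence for all $b\in S$, and by iteration $2mb=mb$. By divisibility, every element of $S$ has the form $mb$, and so it is additively idempotent.
\end{proof}

\end{document}
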